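\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,float,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ww}{\mathfrak{w}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\inprod}[2]{\langle #1,#2\rangle}

\title{Weighted Cycles as Products of Arches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Weng's theorem that the weighted cycle algebra of a weave is a Laurent polynomial algebra. We factor every weighted cycle into arches whose weights are winding numbers, and read off both the isomorphism and its inverse. The argument uses no induction and is the same in every Dynkin type. We also give brief proofs of Weng's two companion theorems, on Y-cycles and on mutations.
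\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The colored planar graphs known as weaves originate in the work of Casals and Zaslow on Legendrian surfaces \cite{CZ}. Their analogues in other Dynkin types index cluster seeds of braid varieties \cite{CGGLSS}; see \cite{C} for a survey. In type A, the lattice of a seed is a relative homology group of the surface encoded by the weave \cite{CW}. For general type, Weng \cite{W} replaced this group by a diagrammatic algebra $\cW(\ww)$, spanned by networks of curves that carry weights, and determined its structure.

\begin{mainthm}[Weng; Theorem \ref{thm:main}]\label{mt1}
Let $\ww$ be a weave whose Dynkin type has rank $r$, with $\tau$ trivalent vertices and $\beta\geq1$ boundary base points. Then $\cW(\ww)$ is isomorphic to the algebra of Laurent polynomials in $\tau+r(\beta-1)$ variables.
\end{mainthm}

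The only earlier proof we know is that of \cite[Theorem 3.12]{W}. It reduces to one base point, removes the interior endpoints of a cycle by a first induction, and cuts the trivalent vertices out of the disk by a second. The independence of the resulting generators is left implicit there.

We replace these steps by one identity. Send a base point to infinity, so that the disk becomes a half-plane. A weighted cycle $\eta$ then has a weight-valued winding number $w_p(\eta)$ about each vertex or remaining base point $p$. Chop $\eta$ into short segments and stand each segment on two vertical legs. The legs cancel, and each of the resulting arches covers at most one point $p$. Therefore
\[
\eta=\prod_p A_p\big(w_p(\eta)\big),
\]
where $A_p(\mu)$ is a narrow arch of weight $\mu$ over $p$. The arches supply the generators, and the winding numbers show that they are independent, signs included.

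There are two further main theorems in \cite{W}. They are not needed for Main Theorem \ref{mt1}, but they also have short proofs, which we include.

\begin{mainthm}[Weng; Theorem \ref{thm:pairing}]\label{mt2}
In simply-laced type, two Y-cycles have the same intersection number as the weighted cycles that represent them.
\end{mainthm}

\begin{mainthm}[Weng; Theorem \ref{thm:mutation}]\label{mt3}
Mutation of weighted cycles preserves merodromies.
\end{mainthm}

The definitions and all three statements are Weng's, and we use none of the results of \cite{W}. Arcs that cut off one trivalent vertex or one base point already serve as generators there. Counting crossings with a ray, and writing a polygon as a signed sum of trapezoids, are classical devices; we apply them to chains with local coefficients in the sense of Steenrod \cite{St}. The nearest analogue we know is the identification of a $\mathfrak{gl}(1)$ skein algebra with a quantum torus in \cite[Section 3.5]{NY}. Our proof of Main Theorem \ref{mt2} uses only the balancing condition in place of Weng's local models. Our proof of Main Theorem \ref{mt3} is an invariant form of Weng's computation, based on the determinant formula that appears for $\SL_2$ in \cite[Section 4.4]{W}.

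Section \ref{sec2} recalls the definitions, Section \ref{sec3} proves Main Theorem \ref{mt1}, and Section \ref{sec4} proves the other two.

\section{Preliminaries}\label{sec2}

\subsection{Weaves}
Let $G$ be a simply-connected semisimple group of rank $r$, not necessarily simply-laced. Its weight lattice $P$ has the basis $\omega_1,\dots,\omega_r$ dual to the simple coroots, and the simple reflections act by $s_i\mu=\mu-\inprod{\alpha_i^\vee}{\mu}\alpha_i$. All curves below are piecewise linear.

\begin{defn}
A \emph{weave} $\ww$ is a finite graph in a disk whose edges are colored by simple reflections and may end on the boundary. Each vertex is either \emph{bivalent} or \emph{trivalent}, with all its edges of one color, or a \emph{braid vertex}, where $2m$ edges alternate between two colors $s_i,s_j$ and $m$ is the order of $s_is_j$. We also fix $\beta\geq1$ \emph{base points} on the boundary, off the edges. They divide the boundary into \emph{boundary intervals}.
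\end{defn}

To \emph{transport} a weight along a path transverse to $\ww$ is to apply $s_i$ whenever the path crosses an edge of color $s_i$. Transport is a linear automorphism of $P$.

\subsection{Weighted Cycles}

\begin{defn}
A \emph{weighted chain} is an oriented simple path, transverse to $\ww$ and missing the base points, with a weight transported along it. A \emph{weighted cycle} is a finite collection of weighted chains that meet only at endpoints. Each endpoint lies on the boundary or is a \emph{node} inside a face of $\ww$. Every node is \emph{balanced}: its incoming and outgoing weights have the same sum.
\end{defn}

\begin{defn}\label{defn:algebra}
The \emph{weighted cycle algebra} $\cW(\ww)$ is the complex span of the weighted cycles modulo the following homotopies. The numbers are those of the moves in \cite[Section 3.1]{W}.
\begin{itemize}
\item[(H1)] Isotopy away from the vertices and base points, with boundary endpoints sliding along the boundary and weights changing by transport (path homotopies and moves 0, 7, 12).
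\item[(H2)] Deleting a chain of weight zero; reversing a chain and negating its weights (1); deleting a small loop, or a small arc parallel to a boundary interval, inside a face (2); inserting a node in a chain (8); pushing a node off the boundary (9); contracting a short chain between two nodes (10); merging parallel chains and adding their weights (11).
\item[(H3)] A small circle of weight $\mu$ around a vertex equals $(-1)^{\inprod{\alpha_i^\vee}{\mu}}$ if the vertex is bivalent of color $s_i$, and equals $1$ otherwise (3--6, and \cite[Section 5]{W} for $m=4,6$).
\end{itemize}
To multiply two weighted cycles, draw them together in general position and make each crossing a node. The product is commutative, and the empty cycle is the unit.
\end{defn}

The circle in (H3) exists when its weight returns to itself after one turn. At a trivalent vertex of color $s_i$ this means $\inprod{\alpha_i^\vee}{\mu}=0$. At the other vertices it holds for every $\mu$.

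\begin{rmk}\label{rmk:chains}
Weighted cycles can be added as $1$-chains, by placing nodes where they meet and adding weights where they overlap. \emph{The sum represents the product.} Indeed, if the summands are pushed slightly apart, then (H2) collapses the parallel strands back together.

The moves (H1) and (H2) are local. Each can be carried out in steps that change the underlying $1$-chain by a cycle supported in a disk $U$, where $U$ contains no vertex or base point and meets the boundary in at most one interval.
\end{rmk}

\section{Winding Weights and Arches}\label{sec3}

\subsection{Winding Weights}
Remove one base point and identify the rest of the disk with the closed upper half-plane $H$. Call the vertices of $\ww$ and the other $\beta-1$ base points \emph{marked points}. We put $\ww$ in general position, so that none of its segments is vertical and no two marked points lie on one vertical line. Let $R_p$ be the ray going straight up from a marked point $p$.

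\begin{defn}
At each crossing of a weighted cycle $\eta$ with $R_p$, transport the weight of $\eta$ down $R_p$ to just above $p$. Count it with sign $+$ if $\eta$ runs from left to right, and with sign $-$ otherwise. The total is the \emph{winding weight} $w_p(\eta)\in P$. (If $\eta$ is not transverse to $R_p$, first tilt the ray clockwise by a sufficiently small angle.)
\end{defn}

By construction, $w_p$ is additive in $\eta$.

\begin{lem}\label{lem:invariance}
Winding weights are invariant under \textup{(H1)} and \textup{(H2)}.
\end{lem}
\begin{proof}
We must show that $w_p(\delta)=0$ for a cycle $\delta$ supported in a disk $U$ as in Remark \ref{rmk:chains}. Inside $U$ the weave consists of disjoint separating curves, so transport in $U$ is independent of the path, and we may read all weights of $\delta$ at one point. Each component $c$ of $R_p\cap U$ cuts $U$ into two parts, one of which misses $\partial H$. Adding the balancing conditions in that part shows that the signed sum of the weights crossing $c$ is zero. Transport from $c$ to $p$ is linear, so $c$ contributes zero to $w_p(\delta)$.
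\end{proof}

\subsection{Factorization into Arches}

\begin{defn}
Let $\sigma$ be a non-vertical weighted segment. Its \emph{arch} $\widehat\sigma$ is the weighted chain that rises vertically from $\partial H$ to the start of $\sigma$, follows $\sigma$, and descends vertically to $\partial H$. The two vertical \emph{legs} receive their weights by transport. We write $A_p(\mu)$ for the arch of a tiny segment of weight $\mu$ that crosses $R_p$ from left to right just above $p$.
\end{defn}

The arch $A_p(\mu)$ has winding weight $\mu$ at $p$ and $0$ at every other marked point. By Remark \ref{rmk:chains}, the map $A_p\colon P\to\cW(\ww)^\times$ is a group homomorphism.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.9,>=stealth]
\draw[very thick] (-0.4,0)--(2.4,0);
\draw[dashed,->] (0,2)--(2,2.3);
\draw[dashed,->] (2,2.3)--(1.4,0.7);
\draw[dashed,->] (1.4,0.7)--(0,2);
\fill[blue] (1,1.6) circle (2pt) node[right] {$p$};
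\draw[gray,->] (1,1.6)--(1,3) node[right] {$R_p$};
\node at (3.1,1.2) {$=$};
\foreach \x in {4.2,8.4,12.6}{
\draw[very thick] (\x-0.4,0)--(\x+2.4,0);
\fill[blue] (\x+1,1.6) circle (2pt);}
\draw[dashed,->] (4.2,0)--(4.2,2)--(6.2,2.3)--(6.2,0);
\node at (7.3,1.2) {$\cdot$};
\draw[dashed,->] (10.4,0)--(10.4,2.3)--(9.8,0.7)--(9.8,0);
\node at (11.5,1.2) {$\cdot$};
\draw[dashed,->] (14,0)--(14,0.7)--(12.6,2)--(12.6,0);
\end{tikzpicture}
\caption{A triangle is the product of three arches. Here only the first covers a marked point. The weave edges are not drawn.}
\end{figure}

\begin{lem}\label{lem:arches}
Every weighted cycle satisfies $\eta=\prod_pA_p(w_p(\eta))$ in $\cW(\ww)$, where $p$ runs over the marked points.
\end{lem}
\begin{proof}
Perturb $\eta$ into general position. Cut it into non-vertical segments $\sigma$, so short that the vertical strip spanned by each contains at most one marked point. At an interior cut point or node, the legs of the adjacent arches have total weight zero by balancing. Since transport is linear, they cancel all the way down. Thus $\eta=\sum_\sigma\widehat\sigma$ as a $1$-chain. Both sides of the formula turn sums into products, so it suffices to treat one arch $\widehat\sigma$.

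If no marked point lies under $\sigma$, then $\widehat\sigma$ shrinks to a small arc in a face, and both sides are $1$. If $p$ lies under $\sigma$, shorten $\sigma$ around its crossing with $R_p$ and slide it down the ray. After a reversal if necessary, this turns $\widehat\sigma$ into some $A_p(\mu)$. The formula holds for $A_p(\mu)$, and by Lemma \ref{lem:invariance} neither side has changed.
\end{proof}

\subsection{The Weighted Cycle Algebra}
Let $\Lambda$ be the complex Laurent polynomial algebra with one variable $x_p$ for each trivalent vertex and $r$ variables $y_{p,1},\dots,y_{p,r}$ for each marked base point. There are $\tau+r(\beta-1)$ variables in all. Define homomorphisms $\chi_p\colon P\to\Lambda^\times$ by
\[
\chi_p\Big(\sum_jc_j\omega_j\Big)=
\begin{cases}
\prod_jy_{p,j}^{c_j}&\text{if $p$ is a base point},\\
x_p^{c_i}&\text{if $p$ is a trivalent vertex of color $s_i$},\\
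(-1)^{c_i}&\text{if $p$ is a bivalent vertex of color $s_i$},\\
1&\text{if $p$ is a braid vertex}.
\end{cases}
\]

\begin{thm}\label{thm:main}
The formula $\Phi(\eta)=\prod_p\chi_p(w_p(\eta))$ defines an algebra isomorphism $\Phi\colon\cW(\ww)\to\Lambda$. In particular, $\operatorname{Spec}\cW(\ww)$ is a torus of dimension $\tau+r(\beta-1)$.
\end{thm}
\begin{proof}
Let $O_p(\mu)$ be the small clockwise circle around a vertex $p$ that crosses $R_p$ with weight $\mu$, whenever it exists. Relation (H3) says exactly that $O_p(\mu)$ equals the scalar $\chi_p(\mu)$. This circle has winding weight $\mu$ at $p$ and $0$ elsewhere. Hence $\Phi$, which is multiplicative, respects (H3). It respects (H1) and (H2) by Lemma \ref{lem:invariance}, so it is a well-defined algebra homomorphism.

Define an algebra homomorphism $\Psi\colon\Lambda\to\cW(\ww)$ by sending $y_{p,j}$ to $A_p(\omega_j)$, and $x_p$ to $A_p(\omega_i)$ when $p$ has color $s_i$. Then $\Phi\Psi$ fixes every variable, so $\Phi\Psi=\mathrm{id}$.

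Next we check that $\Psi\circ\chi_p=A_p$ on the basis $\omega_1,\dots,\omega_r$. If $\chi_p(\omega_j)$ is a variable, this is the definition of $\Psi$. Otherwise the circle $O_p(\omega_j)$ exists, and Lemma \ref{lem:arches} and (H3) give $A_p(\omega_j)=O_p(\omega_j)=\chi_p(\omega_j)$. Using Lemma \ref{lem:arches} once more,
\[
\Psi\Phi(\eta)=\prod_pA_p(w_p(\eta))=\eta.\qedhere
\]
\end{proof}

\section{Y-Cycles and Mutations}\label{sec4}

\subsection{The Intersection Pairing}
In this subsection $G$ is simply-laced, and $(\cdot,\cdot)$ is the invariant inner product with $(\alpha_i,\omega_j)=\delta_{ij}$. We first restate the definitions of \cite[Sections 2.1, 3.2, 3.4]{W}.

For distinct points $z,z'$ of one boundary interval, put $\epsilon(z,z')=\frac12$ if a counterclockwise walk along the interval reaches $z$ first, and $\epsilon(z,z')=-\frac12$ if it reaches $z'$ first. In all other cases put $\epsilon(z,z')=0$. Weights at $z$ and $z'$ are paired after transport along the interval. The pairing of two weighted cycles in general position is
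\begin{equation}\label{eq:pairing}
\{\eta,\eta'\}=\sum_{q\in\eta\cap\eta'}\pm(\mu_q,\mu'_q)+\sum_{z,z'}\epsilon(z,z')(\mu_z,\mu'_{z'}).
\end{equation}
Here $\mu$ and $\mu'$ denote the weights of $\eta$ and $\eta'$, and the sign is $+$ when $\eta'$ passes from the left of $\eta$ to its right. The second sum runs over boundary endpoints, with the chains oriented toward the boundary.

This pairing is homotopy invariant. A small circle around a vertex misses $\eta'$, and a cycle $\delta$ as in Lemma \ref{lem:invariance} is a sum of simple loops and simple arcs of constant weight. Each of these pairs to zero with $\eta'$, by balancing in the region it encloses; for an arc, the two sums in \eqref{eq:pairing} cancel.

Given a function $\gamma$ from the edges of $\ww$ to $\mathbb Z_{\geq0}$, list its values counterclockwise around a vertex as $a_1,a_2,\dots$, with cyclic indices. It is a \emph{Y-cycle} if:
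\begin{itemize}
\item at bivalent and tetravalent vertices, edges of the same color have the same value;
\item at trivalent vertices, the minimum is attained at least twice;
\item at hexavalent vertices, $a_k-a_{k+3}$ depends only on the parity of $k$.
\end{itemize}
For an edge $e$ of color $s_i$ ending on the boundary, let $\rho_e$ be the weight $\alpha_i$ placed on the boundary just counterclockwise of that end. The pairing of Y-cycles is
\begin{equation}\label{eq:Ypairing}
\{\gamma,\gamma'\}=\sum_v\{\gamma,\gamma'\}_v+\sum_{e,e'}\epsilon(e,e')\gamma(e)\gamma'(e')(\rho_e,\rho_{e'}),
\end{equation}
where the second sum runs over boundary ends of edges. With the determinants of \cite{W} expanded,
\[
\{\gamma,\gamma'\}_v=
\begin{cases}
\sum_ka'_k(a_{k-1}-a_{k+1})&\text{if $v$ is trivalent},\\
\frac12\sum_ka'_k(a_{k-2}-a_{k+2})&\text{if $v$ is hexavalent},\\
0&\text{otherwise}.
\end{cases}
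\]

\begin{defn}
A weighted cycle \emph{represents} $\gamma$ if, outside small disks around the vertices, it consists of one strand on each side of each edge $e$. Each strand keeps $e$ on its right and has weight $\gamma(e)\omega_i$, where $s_i$ is the color of $e$.
\end{defn}

The representatives in \cite{W} fill the small disks in a particular way. The filling will not matter.

\begin{thm}\label{thm:pairing}
If $\eta$ and $\eta'$ represent Y-cycles $\gamma$ and $\gamma'$, then $\{\eta,\eta'\}=\{\gamma,\gamma'\}$.
\end{thm}
\begin{proof}
Draw $\eta'$ much closer to $\ww$ than $\eta$. At a boundary end of $e$, the two strands of $\eta$ have total outgoing weight $\gamma(e)(\omega_i-s_i\omega_i)=\gamma(e)\rho_e$. The four terms of \eqref{eq:pairing} with $z,z'$ at the same end cancel in pairs. So the boundary sums in \eqref{eq:pairing} and \eqref{eq:Ypairing} agree.

In the interior, $\eta$ meets $\eta'$ only where $\eta$ crosses an edge $e$, which happens only in the small disks. If $\eta$ has weight $\mu$ after the crossing, the two strands of $\eta'$ contribute $\gamma'(e)(\mu-s_i\mu,\omega_i)=\gamma'(e)(\alpha_i,\mu)$. Fix a vertex $v$ whose $k$th edge has color $s_{i_k}$. Let $\lambda_k$ be the net weight with which $\eta$ crosses this edge counterclockwise near $v$, read after the crossing, and put $n_k=(\alpha_{i_k},\lambda_k)$. It remains to show that $\sum_ka'_kn_k=\{\gamma,\gamma'\}_v$.

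Balancing in the sector between edges $k$ and $k+1$ says that
\[
\theta_k:=\lambda_k-a_k\omega_{i_k}=s_{i_{k+1}}\lambda_{k+1}-a_{k+1}\omega_{i_{k+1}}.
\]
Consequently
\begin{equation}\label{eq:theta}
\theta_k-\theta_{k-1}=n_k\alpha_{i_k},\qquad
(\alpha_{i_k},\theta_k)=n_k-a_k,\qquad
(\alpha_{i_k},\theta_{k-1})=-n_k-a_k.
\end{equation}
Summing the first equation over $k$ shows that the $n_k$ of each color add up to zero. This settles the bivalent and tetravalent cases.

At a trivalent vertex, the last two equations give $n_{k+1}-a_{k+1}=-n_{k+2}-a_{k+2}$. Hence $n_k=-n_{k+1}-n_{k+2}=a_{k-1}-a_{k+1}$, as required.

At a hexavalent vertex, pair the first equation with $\alpha_{i_{k+1}}=\alpha_{i_{k-1}}$. This gives the middle equality in
\[
n_k+n_{k+3}=n_k-n_{k-1}-n_{k+1}=a_{k+1}-a_{k-1},
\]
and the right side equals $a_{k-2}-a_{k+2}$ because $\gamma$ is a Y-cycle. Since $a'_k-a'_{k+3}$ is constant on each color, $\sum_k(a'_k-a'_{k+3})n_k=0$. Therefore $\sum_ka'_kn_k=\frac12\sum_ka'_k(n_k+n_{k+3})=\{\gamma,\gamma'\}_v$.
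\end{proof}

\subsection{Merodromies and Mutations}
We recall the definitions of \cite[Sections 3.5, 3.6]{W}. Fix a Borel subgroup $B=TN$ and root homomorphisms $\varphi_i\colon\SL_2\to G$, and put $\overline s_i=\varphi_i\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. A \emph{flag configuration} assigns a flag $xB$ to each face, with $x^{-1}y\in Bs_iB$ for the flags on the two sides of an edge of color $s_i$. The edges are oriented, with two entering and one leaving each trivalent vertex.

Choose a decoration $xN$ of each flag; at boundary endpoints, decorations are part of the data. Suppose a chain crosses an edge of color $s_i$ from $xN$ to $yN$ and arrives with weight $\mu$. Write $x^{-1}y\in N\overline s_i^{\pm1}hN$ with $h\in T$, taking the sign $+$ if the chain passes from the right of the edge to its left. The \emph{merodromy} $M^\eta$ is the product of the numbers $h^\mu$ over all crossings. Replacing $yN$ by $ytN$ multiplies it by $t^\mu$ for each strand entering that face with weight $\mu$, and by $t^{-\mu}$ for each strand leaving with weight $\mu$. So only the decorations at the ends of a chain matter.

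Let $e$ be an edge of color $s_i$ joining two trivalent vertices. It is surrounded by four regions $a,b,c,d$ in cyclic order, and separates $a$ from $c$. The \emph{mutated weave} $\ww'$ has instead an edge separating $b$ from $d$, and the four outer edges keep their orientations. Let $\eta$ be a strand that crosses $e$ from $a$ to $c$ and arrives with weight $\mu$, where $\inprod{\alpha_i^\vee}{\mu}=1$. Its \emph{mutation} is $\eta_1+\eta_2$, where these strands have the same end weights as $\eta$ and follow the routes
\[
\eta_1\colon a\to b\to d\to c,\qquad \eta_2\colon a\to d\to b\to c.
\]
Strands with $\inprod{\alpha_i^\vee}{\mu}=0$ are rerouted around $e$, strands away from $e$ are kept, and the rule is extended multiplicatively to the cycles built from such strands.

\begin{thm}\label{thm:mutation}
On every flag configuration common to $\ww$ and $\ww'$ we have $M^\eta=M^{\eta_1}+M^{\eta_2}$, and mutation commutes with taking merodromies.
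\end{thm}
\begin{proof}
Changing the four decorations rescales the three terms equally, so we may choose them freely. The four flags have the same image in $G/(B\cup Bs_iB)$. After translating by $G$, we may therefore decorate them as $\varphi_i(g_k)N$ with $g_k\in\SL_2$. Let $u_k$ be the first column of $g_k$. The lower left entry of $g_k^{-1}g_l$ is $\det(u_k,u_l)$. Hence a crossing from region $k$ to region $l$ has $h=\alpha_i^\vee(\pm\det(u_k,u_l))$, with the sign of the crossing.

Exactly one outer edge points outward. We can thus draw both local weaves as binary trees with all edges pointing down. Number the regions $1,2,3,4$ from west to east, and put $[kl]=[lk]=\det(u_k,u_l)$ for $k<l$. Each edge has the lower-numbered region on its right. So a crossing between $k$ and $l$, in either direction, contributes $[kl]^{\inprod{\alpha_i^\vee}{\nu}}$, where $\nu$ is the weight on arrival.

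A strand with $\inprod{\alpha_i^\vee}{\mu}=0$ therefore contributes $1$ on any route. For $\eta_1$ and $\eta_2$ the exponents are $1,-1,1$, and the claim becomes
\[
[ac]=\frac{[ab][dc]}{[bd]}+\frac{[ad][bc]}{[bd]}.
\]
This is the Pl\"ucker relation $[13][24]=[12][34]+[14][23]$. The last assertion follows because merodromy and mutation are both multiplicative.
\end{proof}

\end{document}
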